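\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gl}{\lambda}
\newcommand{\gD}{\Delta}
\newcommand{\gG}{\Gamma}
\newcommand{\gre}{\epsilon}
\newcommand{\chstar}{\mathcal{H}^*}

\begin{document}
\parskip=4pt
\baselineskip=14pt

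\title[The Belkale-Kumar product and invariant forms]
{The Belkale-Kumar cup product and integration over Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Evens and Graham that the
Belkale-Kumar family of products on $H^*(G/P)$ is a family of relative Lie
algebra cohomology rings. The isomorphism is integration of invariant forms
over Schubert varieties. A torus flow, averaged over a maximal compact
subgroup, shows that this map is a homotopy equivalence for all values of the
parameter at once. The proof uses neither Kostant's harmonic forms nor his
theorem on the cohomology of a nilradical.
\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

Let $X=G/P$ be a flag variety of a complex semisimple group $G$, and let
$m=\dim H^2(X)$; all cohomology has complex coefficients. In their work on the
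eigenvalue problem \cite{BeKu}, Belkale and Kumar deformed the cup product of
$X$ to a family of products $\odot_\tau$, $\tau\in\C^m$. Each Schubert class
$\gre_w$, $w\in W^P$, has a weight $\eta_w\in\Z^m$. If
$\gre_u\gre_v=\sum_w c_{uv}^w\gre_w$, then after the substitution
$\tau_i=t_i^2$ their product is
\begin{equation}\label{e.bk}
\gre_u\odot\gre_v=\sum_{w\in W^P}t^{2(\eta_w-\eta_u-\eta_v)}\,c_{uv}^w\,\gre_w .
\end{equation}

Evens and Graham \cite{EvGr} found a construction of this family which does not
refer to a basis. They attach to $t\in\C^m$ a Lie subalgebra $\fg_t$ of
$\fg\times\fg$, which contains the diagonal copy $\fl_\gD$ of a Levi factor of
$\fp$. The relative cochain complexes of the pairs $(\fg_t,\fl_\gD)$ form a
complex of vector bundles on $\C^m$, whose cohomology is a sheaf of rings
$\chstar$. Our aim is to give a simpler proof of their main theorem, which we
now state. Let $A=\C[t_1,\dots,t_m]$.

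\begin{Thm}\label{t.intro}
{\rm (\cite[Theorem 1.1]{EvGr}; see Theorem \ref{t.main})}
The sheaf $\chstar$ is a trivial vector bundle with fibers
$H^*(\fg_t,\fl_\gD)$, and there is an isomorphism of graded $A$-algebras
$$
(H^*(X)\otimes A,\odot)\cong\chstar(\C^m).
$$
At every $t\in\C^m$ it specializes to a ring isomorphism
$(H^*(X),\odot_\tau)\cong H^*(\fg_t,\fl_\gD)$, where $\tau=t^2$.
\end{Thm}

The proof in \cite{EvGr} rests on two papers of Kostant. His calculation of the
cohomology of a nilradical \cite{Kos61}, together with semicontinuity, shows
that $\chstar$ is a vector bundle. A frame is then obtained from the harmonic
forms of \cite{Kos63}. This step requires Kostant's theorem that these forms
represent the Schubert classes, and an analysis of their expansion in terms of a
Green's operator. Kostant's theory also underlies the earlier treatment of
$\tau=0$ in \cite{BeKu}, and Ressayre's description of $\odot_0$ by a filtration
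of the de Rham complex \cite{Res}. Pechenik and Searles \cite{PeSe} gave an
elementary proof that no negative exponent occurs in \eqref{e.bk}, but their
argument does not address Lie algebra cohomology.

We argue instead as follows. Let $K$ be a maximal compact subgroup of $G$, and
let $C$ be the finite dimensional complex of $K$-invariant forms on $X$. It is
graded, as a vector space, by weights in $\Z^m$, and the complex of
$(\fg_t,\fl_\gD)$ is obtained from $C$ by rescaling the weight spaces. We define
maps
$$
\pi:C\to H^*(X),\qquad \sigma:H^*(X)\to C
$$
by integrating over Schubert varieties and over opposite Schubert varieties, and
we show that
$$
\pi\sigma=1,\qquad 1-\sigma\pi=dh+hd,
$$
where none of $\pi$, $\sigma$, $h$ lowers weights. The rescaled maps are
therefore polynomial in $t$, and the theorem follows. Besides textbook facts on
flag varieties and differential forms, we use only the continuity of the
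integral over the fibers of a family of varieties (Theorem \ref{t.king}).

Several ingredients are borrowed, although we prove what we need of each. The
rescaling comes from \cite{EvGr}. The filtrations in Section \ref{s.weights} are
versions of Ressayre's \cite{Res}, and estimates on tangent spaces of Schubert
cells like the one in Lemma \ref{l.periods} appear in \cite{BeKu,PeSe,Res}.
Obtaining a chain homotopy from the limit of a flow is the method of Harvey and
Lawson \cite{HaLa}. In our case the limit is the degeneration of the diagonal
studied by Brion and Polo \cite{BrPo} and by Brion and Lakshmibai \cite{BrLa}.
The step that we have not seen elsewhere is Lemma \ref{l.homotopy}: after
averaging over $K$, the homotopy defined by a one-parameter subgroup of $G$ does
not lower weights. The reason is that a form has both a holomorphic and an
antiholomorphic weight. Contraction with a vector field of type $(1,0)$ or
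$(0,1)$ can lower only one of the two, and on invariant forms they agree.

The paper is organized as follows. Section \ref{s.family} describes the
complexes and the rescaling. In Section \ref{s.weights} we construct $\pi$ and
$\sigma$, and in Section \ref{s.homotopy} we construct $h$. Theorem
\ref{t.intro} is deduced in Section \ref{s.global}.

\section{A family of cochain complexes}\label{s.family}

In this section we fix notation and realize all the relative cochain complexes
on a single vector space.

\subsection{Preliminaries}
We may take $G$ to be adjoint. Fix a maximal torus and a Borel subgroup
$H\subset B\subset P$, and let $B_-$ be the opposite Borel subgroup. Let
$L\supset H$ be the Levi factor of $P$, and write
$\fg=\fu_-\oplus\fl\oplus\fu$ with $\fp=\fl\oplus\fu$. Let $R^+=-R^-$ be the set
of roots of $B$, let $R^+(\fu)$ be the set of roots of $\fu$, and choose root
vectors $e_\ga$.

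Let $\ga_1,\dots,\ga_m$ be the simple roots in $R^+(\fu)$. For $\ga\in R^+(\fu)$,
let $\wt\ga\in\Z_{\ge0}^m$ be the vector of coefficients of $\ga_1,\dots,\ga_m$
in $\ga$. For $S\subset R^+(\fu)$ put $\wt S=\sum_{\ga\in S}\wt\ga$, and put
$\kappa=\wt R^+(\fu)$. We order $\Z^m$ coordinatewise and write
$t^\gl=\prod_i t_i^{\gl_i}$. The roots $\ga_1,\dots,\ga_m$ identify the center
$Z$ of $L$ with the dense subset $(\C^*)^m$ of $\C^m$, and
$\Ad(t)e_{\pm\ga}=t^{\pm\wt\ga}e_{\pm\ga}$ for $t\in Z$ and $\ga\in R^+(\fu)$.

\subsection{Schubert classes}
Let $o=eP\in X$ and $N=\dim_\C X$. For $w$ in the Weyl group let
$\Phi_w=R^+\cap w^{-1}R^-$, and let $W^P=\{w:\Phi_w\subset R^+(\fu)\}$. For
$w\in W^P$, put
$$
\eta_w=\wt\Phi_w,\qquad X_w=\overline{Bwo},\qquad Y_w=\overline{B_-wo}.
$$
The classes $[X_w]$ form a basis of $H_*(X)$, as do the classes $[Y_w]$. Let
$\{\gre_w\}$ be the basis of $H^*(X)$ dual to $\{[X_w]\}$. Then $\gre_w$ has
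degree $2l(w)$ and is Poincar\'e dual to $[Y_w]$.

Recall that a smooth form can be integrated over a closed subvariety, that exact
forms have integral zero, and that on closed forms this gives the pairing of
cohomology with homology \cite[Chapter 0]{GrHa}. A form of the wrong degree has
integral zero by convention.

\begin{Rem}
Belkale and Kumar write their product in the basis of Poincar\'e duals of the
$[X_w]$, and give $[X_w]$ the weight $\wt(R^+(\fu)\setminus\Phi_w)$. This agrees
with \eqref{e.bk}. Indeed, let $w_0$ and $w_{0,P}$ be the longest elements of the
Weyl groups of $G$ and $L$, and let $w^*=w_0ww_{0,P}$. Then $[X_w]=[Y_{w^*}]$ and
$\Phi_{w^*}=w_{0,P}(R^+(\fu)\setminus\Phi_w)$, and $w_{0,P}$ preserves $\wt$.
\end{Rem}

\subsection{Rescaling}
The vectors $e_{\pm\ga}$, $\ga\in R^+(\fu)$, give a basis of $\fg/\fl$. Let
$\phi_{\pm\ga}$ be the dual basis. After ordering $R^+(\fu)$, we obtain a basis
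of $\bigwedge(\fg/\fl)^*$ consisting of the monomials
$$
\phi_{S,T}=\bigwedge_{\ga\in S}\phi_{-\ga}\wedge\bigwedge_{\ga\in T}\phi_\ga,
\qquad S,T\subset R^+(\fu).
$$
Let $C=(\bigwedge(\fg/\fl)^*)^L$ be the relative cochain complex of $(\fg,\fl)$,
with differential $d$. The group $L$ preserves the span of the monomials with
given values of $\wt S$ and $\wt T$, and $t\in Z$ acts on this span by
$t^{\wt S-\wt T}$. Hence
\begin{equation}\label{e.balanced}
C=\bigoplus_{\gl\in\Z^m}C_\gl,\qquad
C_\gl=C\cap\operatorname{span}\{\phi_{S,T}:\wt S=\wt T=\gl\}.
\end{equation}
We also grade $H^*(X)$ by $\Z^m$, giving $\gre_w$ the weight $\eta_w$. The word
\emph{degree} will always mean cohomological degree.

\begin{Def}
Let $M=\bigoplus M_\gl$ be a finite dimensional $\Z^m$-graded space. Put
$M_{\ge\gl}=\bigoplus_{\mu\ge\gl}M_\mu$, and for $t\in Z$ let $\gG_t$ act on
$M_\gl$ by $t^{2\gl}$. A linear map $f:M\to M'$ of such spaces is
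\emph{filtered} if $f(M_\gl)\subset M'_{\ge\gl}$ for all $\gl$.
\end{Def}

Passing from $f$ to $\gG_tf\gG_t^{-1}$ multiplies the block $M_\gl\to M'_\mu$ by
$t^{2(\mu-\gl)}$. Therefore
\begin{equation}\label{e.polynomial}
\text{if $f$ is filtered, then $f_t:=\gG_tf\gG_t^{-1}$ is polynomial in $t$,}
\end{equation}
and so is defined for all $t\in\C^m$. Note that $\gG_t$ is an algebra
automorphism of $C$.

For $t\in\C^m$, define a linear map $j_t:\fg\to\fg\times\fg$ by $j_t(x)=(x,x)$
for $x\in\fl$, and
$$
j_t(e_\ga)=(t^{2\wt\ga}e_\ga,\,e_\ga),\qquad
j_t(e_{-\ga})=(e_{-\ga},\,t^{2\wt\ga}e_{-\ga}),\qquad \ga\in R^+(\fu).
$$
The spaces considered in \cite{EvGr} are $\fg_t=j_t(\fg)$ and
$\fl_\gD=j_t(\fl)$.

\begin{Lem}\label{l.dt}
For all $t\in\C^m$, the space $\fg_t$ is a Lie subalgebra, and $j_t$ identifies
the relative cochain algebra of $(\fg_t,\fl_\gD)$ with $C$. The resulting
differential $d_t$ on $C$ is polynomial in $t$, and $d_t=\gG_td\,\gG_t^{-1}$ for
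$t\in Z$.
\end{Lem}

\begin{proof}
The map $q(x,y)=x_{\fu_-}+x_\fl+y_\fu$ is a left inverse of every $j_t$. Put
$[x,y]_t=q[j_tx,j_ty]$, which is polynomial in $t$. For $t\in Z$, let
$\gamma_t:\fg\to\fg$ fix $\fl$ and multiply $e_{\pm\ga}$ by $t^{\wt\ga}$ for
$\ga\in R^+(\fu)$. Then
$$
j_t(x)=\Ad(t,t^{-1})(\gamma_tx,\gamma_tx).
$$
So for $t\in Z$, the map $j_t$ is $L$-equivariant and $j_t[x,y]_t=[j_tx,j_ty]$.
By continuity both statements hold for all $t$. This proves everything but the
last formula. For that, note that $\gamma_t[x,y]_t=[\gamma_tx,\gamma_ty]$, so
$d_t\gamma_t^*=\gamma_t^*d$, and that $\gamma_t^*=\gG_t$ on $C$ by
\eqref{e.balanced}.
\end{proof}

Thus the complex of vector bundles defining $\chstar$ is the trivial bundle with
fiber $C$ and differential $d_t$. Since $\C^m$ is affine, $\chstar$ is the sheaf
attached to the $A$-algebra
\begin{equation}\label{e.sections}
\chstar(\C^m)=H^*(C\otimes A,d_t).
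\end{equation}

\section{Weights of invariant forms}\label{s.weights}

In this section we describe the spaces $C_{\ge\gl}$ by $G$-invariant conditions,
and deduce that integration over Schubert varieties is filtered.

\subsection{Two filtrations}
Let $K$ be a compact real form of $G$ whose conjugation exchanges the root
spaces $\fg_\ga$ and $\fg_{-\ga}$. Then $G=KP$ and $X=K/(K\cap L)$, so the
complexified tangent space of $X$ at $o$ is $\fg/\fl$. Evaluation at $o$
identifies the algebra of $K$-invariant complex forms on $X$, with the exterior
derivative, with $(C,d)$ \cite{ChEi}. Averaging,
$\Av(\omega)=\int_Kk^*\omega\,dk$, is a projection of the smooth forms onto $C$
which commutes with $d$.

For $\ga\in R^+(\fu)$, the covector $\phi_{-\ga}$ is a complex linear function on
the holomorphic tangent space $\fg/\fp$, so it has type $(1,0)$. Its conjugate is
a nonzero multiple of $\phi_\ga$.

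\begin{Def}
For $\gl\in\Z^m$, let $\Omega'_\gl$ (resp.\ $\Omega''_\gl$) be the space of
smooth forms $\omega$ on $X$ such that, for every $g\in G$, the value
$(g^*\omega)_o$ is a combination of monomials $\phi_{S,T}$ with $\wt S\ge\gl$
(resp.\ with $\wt T\ge\gl$).
\end{Def}

These spaces are $G$-stable. They are defined by pointwise linear conditions, so
they are also stable under integration with respect to a parameter, and in
particular under $\Av$.

\begin{Lem}\label{l.two}
\ \par\noindent {\rm (1)} $\Omega'_\gl\cap C=C_{\ge\gl}=\Omega''_\gl\cap C$.
\par\noindent {\rm (2)} Contraction with a vector field of type $(0,1)$ preserves
$\Omega'_\gl$, and contraction with a vector field of type $(1,0)$ preserves
$\Omega''_\gl$.
\end{Lem}

\begin{proof}
(1) Taking $g=1$ and using \eqref{e.balanced}, we see that both intersections
lie in $C_{\ge\gl}$. For the converse, let $p\in P$. The derivative of $p$ at $o$
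is $\Ad(p)$ acting on $\fg/\fp$, which sends $e_{-\ga}$ to a combination of
vectors $e_{-\gb}$ with $\wt\gb\le\wt\ga$. Dually, $p^*\phi_{-\gb}$ is a
combination of the $\phi_{-\ga}$ with $\wt\ga\ge\wt\gb$. By conjugation,
$p^*\phi_\gb$ is a combination of the $\phi_\ga$ with $\wt\ga\ge\wt\gb$. So $p^*$
lowers neither $\wt S$ nor $\wt T$. If $\omega\in C_{\ge\gl}$ and $g=kp$ with
$k\in K$, then $(g^*\omega)_o=p^*(\omega_o)$. Hence $\omega$ lies in both
$\Omega'_\gl$ and $\Omega''_\gl$.

(2) If $v$ has type $(0,1)$, then $(g^*\iota_v\omega)_o$ is the contraction of
$(g^*\omega)_o$ with a vector of type $(0,1)$, because $g$ acts holomorphically.
Such a contraction removes an element from $T$ and leaves $S$ unchanged. The
other case is symmetric.
\end{proof}

\subsection{Integration over Schubert varieties}

\begin{Lem}\label{l.periods}
Let $\omega\in C_\gl$ and $w\in W^P$. If $\int_{X_w}\omega\ne0$, then
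$\gl\le\eta_w$. If $\int_{Y_w}\omega\ne0$, then $\gl\le\kappa-\eta_w$.
\end{Lem}

\begin{proof}
Choose a representative of $w$ in $G$. If $\int_{X_w}\omega\ne0$, the restriction
of $\omega$ to the cell $Bwo$ is nonzero at some point $go$ with $g\in Bw$. Then
$(g^*\omega)_o$ is nonzero on the tangent space at $o$ of $g^{-1}Bwo=w^{-1}Bwo$.
This is the subspace of $\fg/\fp$ spanned by the $e_{-\ga}$ with $\ga\in\Phi_w$,
and $\phi_{S,T}$ vanishes on it unless $S\subset\Phi_w$. By Lemma \ref{l.two}(1)
we have $\omega\in\Omega'_\gl$. Hence $\gl\le\wt S$ for some $S\subset\Phi_w$,
and so $\gl\le\eta_w$. For $Y_w$, replace $B$ by $B_-$ and $\Phi_w$ by
$R^+(\fu)\setminus\Phi_w$.
\end{proof}

Consider the pairing $\int_X\omega\wedge\gb$ on $C$. Up to a nonzero constant, it
is the restriction of the wedge pairing on $\bigwedge(\fg/\fl)^*$, which is
$L$-invariant and nondegenerate. Since $L$ is reductive, the pairing on $C$ is
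nondegenerate. It pairs $C_\gl$ only with $C_{\kappa-\gl}$.

\begin{Def}
For $w\in W^P$, let $\sigma_w\in C$ be the unique element such that
$$
\int_X\sigma_w\wedge\gb=\int_{Y_w}\gb\qquad\text{for all }\gb\in C.
$$
It has degree $2l(w)$. Define $\pi:C\to H^*(X)$ and $\sigma:H^*(X)\to C$ by
$$
\pi(\omega)=\sum_{w\in W^P}\Big(\int_{X_w}\omega\Big)\gre_w,\qquad
\sigma(\gre_w)=\sigma_w .
$$
\end{Def}

Note that $\pi$ sends a closed form to its cohomology class.

\begin{Prop}\label{p.pisigma}
The maps $\pi$ and $\sigma$ are filtered, and $\pi d=0$, $d\sigma=0$,
$\pi\sigma=1$.
\end{Prop}

\begin{proof}
The first part of Lemma \ref{l.periods} says that $\pi$ is filtered. If
$\sigma_w$ has a nonzero component in $C_\gl$, then $\int_{Y_w}$ is nonzero on
$C_{\kappa-\gl}$, so $\gl\ge\eta_w$ by the second part. Thus $\sigma$ is
filtered.

Stokes' theorem gives $\pi d=0$. It also gives
$\int_Xd\sigma_w\wedge\gb=-\int_{Y_w}d\gb=0$ for all $\gb\in C$, so
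$d\sigma_w=0$. As $K$ is connected, every cohomology class is represented by some
$\gb\in C$. Hence the class of $\sigma_w$ is Poincar\'e dual to $[Y_w]$, that is,
$\pi(\sigma_w)=\gre_w$.
\end{proof}

\section{A filtered homotopy}\label{s.homotopy}

For $g\in G$, define $\Theta_g\in\End(C)$ by $\Theta_g(\omega)=\Av(g^*\omega)$.
In this section we use these operators to connect the identity to $\sigma\pi$.
Let
$$
\mathcal N=\{dh+hd:\ h\in\End(C)\text{ is filtered and of degree }-1\}.
$$

\begin{Lem}\label{l.homotopy}
If $g=\exp\xi$ with $\xi\in\fg$, then $1-\Theta_g\in\mathcal N$.
\end{Lem}

\begin{proof}
Let $v$ be the real vector field on $X$ with flow $g_r=\exp(r\xi)$. Cartan's
formula $\frac{d}{dr}g_r^*\omega=(d\iota_v+\iota_vd)g_r^*\omega$ shows that
$1-\Theta_g=dh+hd$, where
$$
h(\omega)=-\Av\int_0^1\iota_v\,g_r^*\omega\,dr .
$$
Write $v=v^{1,0}+v^{0,1}$, and accordingly $h=h^{1,0}+h^{0,1}$. Let
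$\omega\in C_\gl$. By Lemma \ref{l.two}(1), each $g_r^*\omega$ lies in
$\Omega'_\gl\cap\Omega''_\gl$. By Lemma \ref{l.two}(2),
$$
h^{0,1}(\omega)\in\Omega'_\gl\cap C,\qquad h^{1,0}(\omega)\in\Omega''_\gl\cap C.
$$
Both intersections equal $C_{\ge\gl}$, so $h$ is filtered.
\end{proof}

To let $g$ go to infinity, we recall the continuity of the fiber integral.

\begin{Thm}\label{t.king}{\rm (\cite[Section 3.3]{King}; see also \cite{Stoll})}
Let $M$ be a smooth projective variety, and let $V\subset M\times\C$ be an
irreducible closed subvariety of dimension $N+1$ which maps onto $\C$. Regard the
fiber $V_z$, with the multiplicities of its components, as an $N$-cycle on $M$.
Then for every smooth form $\theta$ on $M$, the function
$z\mapsto\int_{V_z}\theta$ is continuous.
\end{Thm}

Let $a:\C^*\to H$ be the one-parameter subgroup such that every simple root takes
the value $z^{-1}$ at $a(z)$. The next lemma expresses the degeneration of the
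diagonal (cf.\ \cite[Section 3]{BrLa} and \cite[Theorem 4.1]{HaLa}).

\begin{Lem}\label{l.limit}
For all smooth forms $\omega$ and $\gb$ on $X$,
$$
\lim_{z\to0}\int_Xa(z)^*\omega\wedge\gb
=\sum_{w\in W^P}\int_{X_w}\omega\int_{Y_w}\gb .
$$
\end{Lem}

\begin{proof}
Let $V\subset X\times X\times\C$ be the closure of
$\{(x,y,z):z\ne0,\ x=a(z)y\}$. Let $b$ and $c$ belong to the unipotent radicals
$B^u$ and $B_-^u$ of $B$ and $B_-$. The functions $a(z)^{-1}ba(z)$ and
$a(z)ca(z)^{-1}$ extend regularly to $z=0$, with value $1$. The automorphisms
$$
(x,y,z)\mapsto(bx,\ a(z)^{-1}ba(z)y,\ z),\qquad
(x,y,z)\mapsto(a(z)ca(z)^{-1}x,\ cy,\ z)
$$
preserve the equation $x=a(z)y$, so they preserve $V$. Hence the support of $V_0$
is stable under the connected group $B^u\times B_-^u$. This group has finitely
many orbits on $X\times X$, and their closures are the $X_u\times Y_v$. Thus
$V_0=\sum n_{uv}\,X_u\times Y_v$ for some integers $n_{uv}$. Applying Theorem
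\ref{t.king} to the external product of $\omega$ and $\gb$, we obtain
$$
\lim_{z\to0}\int_Xa(z)^*\omega\wedge\gb
=\sum_{u,v}n_{uv}\int_{X_u}\omega\int_{Y_v}\gb .
$$
To find $n_{uv}$, take closed forms with $[\omega]=\gre_u$ and with
$\int_{Y_w}\gb=\delta_{vw}$ for all $w$. The right side is then $n_{uv}$. Since
$a(z)$ acts trivially on cohomology, the left side is
$\int_{Y_u}\gb=\delta_{uv}$.
\end{proof}

\begin{Prop}\label{p.homotopy}
There is a filtered map $h:C\to C$ of degree $-1$ such that $1-\sigma\pi=dh+hd$.
\end{Prop}

\begin{proof}
Let $\omega,\gb\in C$. Since $\gb$ is $K$-invariant, Lemma \ref{l.limit} gives
$$
\lim_{z\to0}\int_X\Theta_{a(z)}(\omega)\wedge\gb
=\lim_{z\to0}\int_Xa(z)^*\omega\wedge\gb
=\int_X\sigma\pi(\omega)\wedge\gb .
$$
The pairing on $C$ is nondegenerate, so $\Theta_{a(z)}\to\sigma\pi$. By Lemma
\ref{l.homotopy}, each $1-\Theta_{a(z)}$ lies in $\mathcal N$. But $\mathcal N$
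is a linear subspace of the finite dimensional space $\End(C)$, so it is closed.
Hence $1-\sigma\pi\in\mathcal N$.
\end{proof}

\section{The Belkale-Kumar product}\label{s.global}

In this section we rescale the maps $\pi$, $\sigma$ and $h$. They are filtered,
so by \eqref{e.polynomial} we obtain maps $\pi_t$, $\sigma_t$ and $h_t$ which are
polynomial in $t\in\C^m$. The following result contains Theorem \ref{t.intro}.

\begin{Thm}\label{t.main}
\ \par\noindent {\rm (1)} The elements $\sigma_t(\gre_w)$, $w\in W^P$, are
$d_t$-cocycles. Their classes $\gre_w(t)$ form an $A$-basis of $\chstar(\C^m)$,
and specialize to a basis of $H^*(\fg_t,\fl_\gD)$ at every $t\in\C^m$.
\par\noindent {\rm (2)} If $c_{uv}^w\ne0$, then $\eta_w\ge\eta_u+\eta_v$. In
$\chstar(\C^m)$, and in each ring $H^*(\fg_t,\fl_\gD)$,
$$
\gre_u(t)\,\gre_v(t)
=\sum_{w\in W^P}t^{2(\eta_w-\eta_u-\eta_v)}\,c_{uv}^w\,\gre_w(t).
$$
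\end{Thm}

\begin{proof}
Conjugate the identities of Propositions \ref{p.pisigma} and \ref{p.homotopy} by
$\gG_t$. By Lemma \ref{l.dt}, we find that for $t\in Z$,
$$
\pi_td_t=0,\qquad d_t\sigma_t=0,\qquad \pi_t\sigma_t=1,\qquad
1-\sigma_t\pi_t=d_th_t+h_td_t .
$$
All terms are polynomial, so these identities hold over $A$ and at every
$t\in\C^m$. They say that $\pi_t$ and $\sigma_t$ are inverse homotopy
equivalences between $(C\otimes A,d_t)$ and $(H^*(X)\otimes A,0)$, and likewise
between $(C,d_t)$ and $(H^*(X),0)$ for each fixed $t$. By \eqref{e.sections} and
Lemma \ref{l.dt}, this proves (1).

It also shows that the coordinates of a cocycle in the basis $\gre_w(t)$ are
found by applying $\pi_t$. For $t\in Z$ we have
$\sigma_t(\gre_u)=t^{-2\eta_u}\gG_t\sigma_u$. Since $\gG_t$ is multiplicative on
$C$, and the closed form $\sigma_u\wedge\sigma_v$ represents $\gre_u\gre_v$,
$$
\pi_t\big(\sigma_t(\gre_u)\wedge\sigma_t(\gre_v)\big)
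=t^{-2(\eta_u+\eta_v)}\,\gG_t\,\pi(\sigma_u\wedge\sigma_v)
=\sum_wt^{2(\eta_w-\eta_u-\eta_v)}\,c_{uv}^w\,\gre_w .
$$
The left side is polynomial in $t$. Hence so is the right side, and they agree on
all of $\C^m$. This proves (2).
\end{proof}

Comparing with \eqref{e.bk}, we see that $\gre_w\mapsto\gre_w(t)$ is the
isomorphism asserted in Theorem \ref{t.intro}.

\begin{Rem}
Since $\fg_0=\fl_\gD\ltimes(\fu_-\times\fu)$, the case $t=0$ of Theorem
\ref{t.main}(1) gives
$$
\dim H^i(\fu_-\oplus\fu)^L=|\{w\in W^P:2l(w)=i\}|.
$$
This formula of Kostant \cite{Kos61} is one of the inputs to the proof in
\cite{EvGr}. Here it is a consequence.
\end{Rem}

\begin{thebibliography}{Kos63}

\bibitem[BeKu]{BeKu} P.~Belkale and S.~Kumar, \emph{Eigenvalue problem and a new
product in cohomology of flag varieties}, Invent. Math. \textbf{166} (2006),
185--228.

\bibitem[BrLa]{BrLa} M.~Brion and V.~Lakshmibai, \emph{A geometric approach to
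standard monomial theory}, Represent. Theory \textbf{7} (2003), 651--680.

\bibitem[BrPo]{BrPo} M.~Brion and P.~Polo, \emph{Large Schubert varieties},
Represent. Theory \textbf{4} (2000), 97--126.

\bibitem[ChEi]{ChEi} C.~Chevalley and S.~Eilenberg, \emph{Cohomology theory of
Lie groups and Lie algebras}, Trans. Amer. Math. Soc. \textbf{63} (1948),
85--124.

\bibitem[EvGr]{EvGr} S.~Evens and W.~Graham, \emph{The Belkale-Kumar cup product
and relative Lie algebra cohomology}, with an appendix by S.~Evens, W.~Graham and
E.~Richmond, Int. Math. Res. Not. (2013), 1901--1933; arXiv:1104.1415.

\bibitem[GrHa]{GrHa} P.~Griffiths and J.~Harris, \emph{Principles of algebraic
geometry}, Wiley, New York, 1978.

\bibitem[HaLa]{HaLa} F.~R.~Harvey and H.~B.~Lawson, Jr., \emph{Finite volume
flows and Morse theory}, Ann. of Math. \textbf{153} (2001), 1--25.

\bibitem[Ki]{King} J.~R.~King, \emph{The currents defined by analytic varieties},
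Acta Math. \textbf{127} (1971), 185--220.

\bibitem[Kos61]{Kos61} B.~Kostant, \emph{Lie algebra cohomology and the
generalized Borel-Weil theorem}, Ann. of Math. \textbf{74} (1961), 329--387.

\bibitem[Kos63]{Kos63} B.~Kostant, \emph{Lie algebra cohomology and generalized
Schubert cells}, Ann. of Math. \textbf{77} (1963), 72--144.

\bibitem[PeSe]{PeSe} O.~Pechenik and D.~Searles, \emph{Deformed cohomology of
flag varieties}, arXiv:1410.8070.

\bibitem[Re]{Res} N.~Ressayre, \emph{Distributions on homogeneous spaces and
applications}, arXiv:1709.09406.

\bibitem[St]{Stoll} W.~Stoll, \emph{The continuity of the fiber integral},
Math. Z. \textbf{95} (1967), 87--138.

\end{thebibliography}

\end{document}
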